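# RELAXATION RATES OF A HOT PARTON GAS FROM LEADING-ORDER QCD KINETICS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The approach of a parton gas to equilibrium is analyzed in leading-order QCD kinetic theory, with dynamical screening, the full Landau-Pomeranchuk-Migdal effect, and no ansatz for the distribution. In the linearized theory, every non-conserved isotropic deviation of a gluon gas is proved to decay at a rate above $1.5\,\alpha_s^2T$. At weak coupling the slowest such rate tends to $c\,\alpha_s^2T\ln(1/\alpha_s)$, where $c$ solves a one-dimensional variational problem and $1.64<c<1.95$. The threshold of the continuous spectrum is obtained as an explicit integral, with infinitely many modes below it. Exponential relaxation is also proved for anisotropic deviations and any number of quark flavors.

## 1. Introduction

The partons released in a collision of heavy nuclei have neither thermal momenta nor thermal abundances. Elastic scattering redistributes their momenta, and induced radiation changes their number. The medium modifies both processes, the first by color screening and the second by Landau-Pomeranchuk-Migdal (LPM) interference. The resulting rates determine when the system may be treated as a plasma in equilibrium.

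Wang and collaborators [1,2] described the gluons by a temperature $T$ and a fugacity $\lambda_g$, imposed the two medium effects as cutoffs, and fitted the production rate by

$$R_3=2.1\,\alpha_s^2T\,(2\lambda_g-\lambda_g^2)^{1/2}. \tag{1}$$

At fixed energy, a small deviation of $\lambda_g$ then decays at the rate $4R_3=8.4\,\alpha_s^2T$. The cutoffs were later replaced by the leading-order kinetic theory of Arnold, Moore and Yaffe (AMY) [3]. Equilibration has since been studied parametrically [4] and numerically [5]. Arnold, Doğan and Moore [6] showed that soft gluons change their number very quickly, so that the bottleneck is transport in momentum, at a rate of order $\alpha_s^2T\ln(1/\alpha_s)$.

An equilibration rate exists in the strict sense only if the linearized collision operator has a spectral gap. Because the LPM effect slows the splitting of hard partons, QCD has been modeled as gapless and conjectured to be so [7]. A gap is known for certain classical gases with binary collisions [8], and for a Fokker-Planck model with a hydrogen spectrum [9]. The closest work is that of Schlichting and Soudi [10]. They diagonalized the AMY operator for pure glue numerically and found a gap, with isolated modes accumulating below a continuum. They attributed the gap to energy exchanges of order $T$, and left the theory with quarks open.

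Here the problem is treated analytically. We first bound the LPM suppression at all energies. We then derive an explicit lower bound on the gluon equilibration rate, Eq. (22), and its weak-coupling limit, Eqs. (25) and (26). Next we obtain the continuum threshold, Eq. (27), and show that the modes approach it much more slowly than hydrogen levels, Eq. (31). Finally we prove that the gap survives with quarks and in all angular channels, Eq. (32). All results concern the homogeneous AMY equation linearized about equilibrium.

## 2. Screened Elastic Scattering

We set $T=1$ and $a=N\alpha_s$ for $N$ colors, so that $m_D^2=4\pi a/3$. Until Section 8 the gas is isotropic and contains only gluons. The letter $C$ denotes positive constants, which do not depend on the coupling unless it is declared fixed.

Let $n_p=1/(e^p-1)$ and $b_p=1+n_p$, and write $f=n_p+n_pb_p\chi_p$. Then $\partial_t\chi=-L\chi$, where $L$ is self-adjoint in the free-energy norm

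$$\|\chi\|^2=\int_0^\infty dp\,w_p^2\chi_p^2,\qquad w_p=\frac{p}{2\sinh(p/2)}=p\,e^{-p/2}b_p . \tag{2}$$

The function $w$ is decreasing and log-concave, with $w_0=1$ and $|w'|\le w/2$. Its moments are $M_s\equiv\int p^{s-2}w^2dp=s!\,\zeta(s)$.

The operator $L$ is defined by the entropy production $\mathcal E[\chi]=\langle\chi,L\chi\rangle$, a sum of non-negative elastic and radiative terms [3,6]. The zero mode $\chi=p$ is a change of temperature. The equilibration rate is therefore

$$\Gamma_1=\inf_\chi\frac{\mathcal E[\chi]}{D[\chi]^2},\qquad D[\chi]=\min_\beta\|\chi-\beta p\| . \tag{3}$$

A deviation carrying no energy obeys $\|\chi(t)\|\le e^{-\Gamma_1t}\|\chi(0)\|$. The excess gluon number is proportional to $\langle1,\chi\rangle$, so it decays at least as fast.

The squared $gg\to gg$ matrix element is

$$4(N^2-1)N^2g^4\left(|A_t|^2+|A_u|^2+10-4tu/s^2\right),$$

where $A_t$ is the screened form of $(s-u)/t$ [3]. The last two terms have a positive, bounded sum and give a collision frequency $O(a^2/p)$. The first two contribute equally.

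Let $\omega$ and $\kappa$ be the energy and momentum transfer, and let $P\pm\omega/2$ and $K\mp\omega/2$ be the energies on the two gluon lines. The azimuthal average of $|A_t|^2$ is $16[G_LP^2K^2+G_T(P^2-\kappa^2/4)(K^2-\kappa^2/4)]$. The standard reduction of phase space [3] then gives the exchange contribution

$$\mathcal E_t=\frac{2a^2}{\pi}\int_0^\infty\! d\omega\int_\omega^\infty\! d\kappa\sum_{X=L,T}G_X\int_{\kappa/2}^\infty\! dP\,dK\,\rho_X(P)\rho_X(K)\,[\delta\chi(P)-\delta\chi(K)]^2 . \tag{4}$$

Here $\delta\chi(P)=\chi_{P+\omega/2}-\chi_{P-\omega/2}$, and

$$\begin{aligned}
\rho_L&=\frac{P^2}{2\cosh P-2\cosh(\omega/2)},&\rho_T&=\Big(1-\frac{\kappa^2}{4P^2}\Big)\rho_L,\\
G_L&=|\kappa^2+\Pi_L|^{-2},&G_T&=\tfrac12\Big|\kappa^2+\frac{\Pi_T}{1-\omega^2/\kappa^2}\Big|^{-2}.
\end{aligned}\tag{5}$$

The hard-thermal-loop self-energies $\Pi_{L,T}$ are $m_D^2$ times functions of $\omega/\kappa$.

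An infinitely hard gluon loses the energy $\omega$ elastically at the differential rate

$$\nu_{\rm el}(\omega)=\frac{4a^2}{\pi}e^{\omega/2}\int_\omega^\infty d\kappa\sum_XG_X\int_{\kappa/2}^\infty dK\,\rho_X(K). \tag{6}$$

At fixed coupling $\nu_{\rm el}\le C/\omega^2$. At large $\omega$ this is the Rutherford tail, while at small $\omega$ screening softens the singularity to $1/\omega$.

## 3. Collinear Radiation

Consider a gluon of energy $p$ splitting into $k=zp$ and $q=\bar zp$, with $\bar z=1-z$. Splitting and merging together contribute

$$\mathcal E_{\rm rad}=\frac12\int_0^\infty dk\,dq\,\mu(k,q)\,(\chi_p-\chi_k-\chi_q)^2,\qquad \mu=p^2\frac{d\Gamma}{dk}\,n_pb_kb_q . \tag{7}$$

Define $y=1-z\bar z\in[\frac34,1]$ and $1/\xi=1/k+1/q-1/p$. Then $\xi=kq/(py)$ increases with both $k$ and $q$, and $\xi\le\min(k,q)$.

The AMY rate, as given in Eqs. (1.1) and (4.1)–(4.7) of Ref. [11], is

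$$\frac{d\Gamma}{dk}=\frac{a}{4p^2}\,\frac{p^4+k^4+q^4}{(pkq)^3}\int\frac{d^2h}{(2\pi)^2}\,2\mathbf h\cdot{\rm Re}\,\mathbf F, \tag{8}$$

$$2\mathbf h=i\Big(\frac{h^2}{2pkq}+\frac{m_D^2}{4\xi}\Big)\mathbf F(\mathbf h)+2\pi a\sum_{E=p,k,q}\int\frac{d^2l}{(2\pi)^2}\frac{m_D^2\,[\mathbf F(\mathbf h)-\mathbf F(\mathbf h-E\mathbf l)]}{l^2(l^2+m_D^2)} . \tag{9}$$

As in Ref. [12], we pass to the variable $\mathbf x$ conjugate to $\mathbf h$. Up to a phase, the transform of $\mathbf F$ is $(2pkq/\pi)\,\varphi(\tau)\,\mathbf x/x^2$, with $\tau=yp^2m_D^2x^2/4$. The collision term becomes multiplication by $2a\Sigma(\tau)$, and Eq. (9) reads

$$\tau\varphi''=\big(\tfrac12-i\eta\Sigma\big)\varphi,\qquad\varphi(0)=1,\quad\varphi(\infty)=0,\qquad\eta=\frac{4a\xi}{m_D^2}=\frac{3\xi}{\pi}. \tag{10}$$

Here $\Sigma(\tau)=\frac12[d(\tau/y)+d(z^2\tau/y)+d(\bar z^2\tau/y)]$, with

$$d(t)=K_0(2\sqrt t)+\tfrac12\ln t+\gamma_E=\frac12\int_0^\infty\frac{ds}{s}(1-e^{-s})(1-e^{-t/s}). \tag{11}$$

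Multiplying Eq. (9) by $\mathbf F^*$ and taking the real part shows that the integral in Eq. (8) equals $2a\int d^2x\,\Sigma|\mathbf F|^2$. Since $1+z^4+\bar z^4=2y^2$, we obtain

$$\frac{d\Gamma}{dk}=\frac{4a^2}{\pi}\frac{y^2p}{kq}\,j,\qquad \mu=\frac{4a^2}{\pi}w_pw_kw_q\frac{j}{\xi^2},\qquad j=\int_0^\infty\frac{d\tau}{\tau}\,\Sigma\,|\varphi|^2 . \tag{12}$$

The whole LPM effect resides in $j$, which does not depend on the coupling.

## 4. Limits on the LPM Suppression

We begin with bounds on $d$. Using $1-e^{-s}\ge s/(1+s)$ and $(s+1)(s+t)\le(s+\frac{1+t}2)^2$ in Eq. (11) gives $d\ge t/(1+t)$. The Schwarz inequality and $\int(1-e^{-s})^2ds/s^2=2\ln2$ give $d\le\sqrt t\,\ln2$.

The numbers $(1,z^2,\bar z^2)/2y$ sum to one. Taking them as weights in Jensen's inequality for the lower bound, we find

$$\frac{\tau}{1+\tau}\le\Sigma(\tau)\le\sqrt{\tau/y}\,\ln2<0.81\sqrt\tau . \tag{13}$$

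Variational methods have been used to solve such LPM equations numerically [13]. We need a version that gives a one-sided bound. Let $v$ be real and decaying, with $v(0)=0$ and $v'(0)=1$, and put $Av=-v''+v/2\tau$. Two integrations by parts in Eq. (10) give $\int\varphi\,(Av-i\eta\Sigma v/\tau)\,d\tau=1$. By the Schwarz inequality,

$$\frac1j\le\int_0^\infty d\tau\Big[\frac{\tau}{\Sigma}(Av)^2+\eta^2\frac{\Sigma}{\tau}v^2\Big]. \tag{14}$$

Take $v=\tau e^{-\sigma\tau/2}$ and use Eq. (13). Since $0.81\,(3/\pi)^2(3\sqrt\pi/4)<1$,

$$\frac1j\le\frac{5\sigma}8+\frac98+\frac3{4\sigma}+\frac1{4\sigma^2}+\frac{\xi^2}{\sigma^{5/2}} .$$

Choose $\sigma=2+\xi/2$. Then $\xi\sigma^{-5/2}$ is largest at $\xi=8/3$, where it is below $0.132$. Hence, for all $k$ and $q$,

$$j\ge\Big(\frac{45}{16}+\frac{9}{20}\,\xi\Big)^{-1}. \tag{15}$$

This bound forces $\chi$ to be regular. For $k\le1$ it gives $\mu\ge a^2w_q^2/Ck^2$. Average the identity

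$$\chi_k=(\chi_{q+k}-\chi_q)-(\chi_{q+k}-\chi_q-\chi_k)$$

over $q$ with a fixed smooth bump function. Moving the shift onto the bump shows that the first bracket averages to $O(k\|\chi\|)$. The second is controlled by Eq. (7). It follows that

$$\int_0^1\frac{dk}{k^2}\Big[\chi_k^2+\int dq\,w_q^2(\chi_{q+k}-\chi_q)^2\Big]\le CY,\qquad Y=\|\chi\|^2+\frac{\mathcal E_{\rm rad}}{a^2}. \tag{16}$$

In particular a pure change of fugacity, $\chi={\rm const}$, has infinite entropy production. This is the fast soft process of Ref. [6], and it is why the ansatz behind Eq. (1) must be dropped.

Let $\tilde\chi(P)$ be the average of $\chi$ over $[P-\omega/2,P+\omega/2]$, with $\omega\le1$. Equation (16) implies

$$\int_0^\omega\chi^2dp\le C\omega^2Y,\qquad\int_\omega^\infty w^2(\tilde\chi-\chi)^2dp\le C\omega Y . \tag{17}$$

Averaging is a compact operator on bounded intervals. A set with bounded $Y$ is therefore precompact in $L^2(0,R)$ for every $R$.

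We also need the soft limit $r(k)=\lim_{p\to\infty}d\Gamma/dk$. Equation (10) gives $|\varphi|''\ge|\varphi|/2\tau$. By a Wronskian comparison, the ratio of $|\varphi|$ to $\sqrt{2\tau}K_1(\sqrt{2\tau})$ is then non-increasing. Hence $j\le C$, and inserting a factor $1+\sqrt\tau$ in the integral for $j$ enlarges it by a bounded factor only.

Put $V=\eta\Sigma/\tau$, and let the subscript $0$ denote $z=0$ at the same $k$. The function $d$ is increasing and concave, and $d\simeq\frac t2\ln\frac1t$ at small $t$. Together with $d\le\sqrt t$, this gives $d(z^2t)\le Cz(1+\sqrt t)\,d(t)$. Therefore $|V-V_0|\le Cz(1+\sqrt\tau)\sqrt{VV_0}$ for $z\le\frac12$. Since $\eta j={\rm Im}\,\varphi'(0)$, the Wronskian of $\varphi$ and $\varphi_0$ yields

$$|\eta j-\eta_0j_0|\le\int|V-V_0|\,|\varphi\varphi_0|\,d\tau\le Cz\sqrt{\eta j\,\eta_0j_0}.$$

Thus, uniformly in $k$,

$$d\Gamma/dk=r(k)\,[1+O(z)],\qquad z\le\tfrac12 . \tag{18}$$

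Finally, the known deep-LPM limit, Eqs. (4.14) and (4.15) of Ref. [11], reads in our notation

$$j\simeq\sqrt{\ln\eta/(8\eta)}\qquad(\eta\to\infty\text{ at fixed }z). \tag{19}$$

By Eq. (18) it also holds at $z=0$.

## 5. Minimal Equilibration Rate

For a lower bound we may discard elastic scattering. By Eq. (15), we may also replace $\mu$ by

$$\mu_0=\frac{4a^2}{\pi}w_pw_kw_q\,\Phi(\xi),\qquad\frac1\Phi=\xi^2\Big(\frac{45}{16}+\frac9{20}\xi\Big).$$

In terms of $u=\chi/p$,

$$(\chi_p-\chi_k-\chi_q)^2=pk(u_p-u_k)^2+pq(u_p-u_q)^2-kq(u_k-u_q)^2 .$$

The three-body form thus becomes a two-body form with kernel $pk\,[\mu_0(k,p-k)-\mu_0(k,p)]$ on $p>k$. A similar structure is known for three-wave equations [14]. To justify the subtraction, first cap $\Phi$ at a finite value. The negative term is then bounded by a multiple of $\int w_k^2\chi_k^2dk/k$, which is finite by Eq. (16).

Since $\Phi$ decreases and $w$ is log-concave,

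$$\frac{\mu_0(k,p)}{\mu_0(k,p-k)}\le\frac{w_{p+k}}{w_{p-k}}\le w_{2k}=\frac{k}{\sinh k}.$$

The kernel is therefore positive. Removing the cap by monotone convergence gives

$$\mathcal E_{\rm rad}\ge\int_{p>k}dp\,dk\,J\,(u_p-u_k)^2,\qquad J=\Big(1-\frac k{\sinh k}\Big)pk\,\mu_0(k,p-k). \tag{20}$$

Next we use a variance identity of Hardy type [15]. For a weight $W$, let $\overline W(k)=\int_k^\infty W$, and let $\bar u_k$ be the $W$-average of $u$ over $p>k$. Differentiation gives

$$\frac{d}{dk}\int_k^\infty W(p)(u_p-\bar u_k)^2dp=-W(k)(u_k-\bar u_k)^2 .$$

Integrating over $k$ and applying the Schwarz inequality to $u_k-\bar u_k$, we get

$$\min_\beta\int W(u-\beta)^2\le\sup_kB(k)\int_{p>k}J\,(u_p-u_k)^2,\qquad B(k)=\frac{W(k)}{\overline W(k)^2}\int_k^\infty\frac{W(p)^2}{J}\,dp . \tag{21}$$

For $W=p^4e^{-p}b_p^2$ the left side is $D[\chi]^2$, and it remains to bound $B$. With $q=p-k$, the inequalities $b_p\le b_q$ and $\xi\le4kq/3p$ give

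$$\frac{W(k)W(p)}{J}\le\frac{4\pi}{9a^2}\,\frac{b_k\,k^4e^{-k}}{1-k/\sinh k}\,\theta(q),\qquad\theta(q)=q\Big(\frac{45}{16}+\frac{3kq}{5p}\Big).$$

The prefactor obeys

$$\frac{b_k}{1-k/\sinh k}=1+\frac{k+(1+e^{-k})/2}{\sinh k-k}\le1+\frac6{k^2}+\frac6{k^3}.$$

The function $\theta$ increases with $q$, while $b_p$ decreases. Dropping $b_p^2$ from $W$ therefore raises the average of $\theta$, and it lowers $\overline W$. Hence

$$B(k)\le\frac{4\pi}{9a^2}\,\frac{(k^4+6k^2+6k)\,Q_2}{Q_1^2},$$

where

$$\begin{aligned}
Q_1&=\int_0^\infty p^4e^{-q}dq=k^4+4k^3+12k^2+24k+24,\\
Q_2&=\int_0^\infty p^4e^{-q}\theta\,dq=4.0125k^4+33.3k^3+144.45k^2+342k+337.5 .
\end{aligned}$$

The exact coefficients of the numerator and of $\frac{17}4Q_1^2$ are:

| | $k^8$ | $k^7$ | $k^6$ | $k^5$ | $k^4$ | $k^3$ | $k^2$ | $k$ | $1$ |
|---|---|---|---|---|---|---|---|---|---|
| numerator | 4.0125 | 33.3 | 168.525 | 565.875 | 1404 | 2918.7 | 4077 | 2025 | 0 |
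| $\frac{17}4Q_1^2$ | 4.25 | 34 | 170 | 612 | 1632 | 3264 | 4896 | 4896 | 2448 |

The second row dominates the first, so $B\le17\pi/9a^2$ and $\mathcal E_{\rm rad}\ge(9a^2/17\pi)D^2$. Restoring $T$, we have at every coupling

$$\boxed{\;\Gamma_1\ge\frac{9}{17\pi}N^2\alpha_s^2T\;} \tag{22}$$

For $N=3$ this exceeds $1.5\,\alpha_s^2T$. It holds however the elastic matrix element is screened.

## 6. Weak-Coupling Rate

Let $\Lambda=\ln(1/m_D)\to\infty$. For a fixed smooth $\chi$ with compact support in $(0,\infty)$, the standard leading-logarithm result [6,16] is

$$\mathcal E=\frac{2\pi}{3}a^2\Lambda\,\min_\beta\int w^2(\chi'-\beta)^2dp+O(a^2).$$

Such trial functions give $\Gamma_1\le[\frac{2\pi}3\gamma+o(1)]a^2\Lambda$, where

$$\gamma=\inf_{h(0)=0}\frac{\int w^2h'^2\,dp}{D[h]^2}. \tag{23}$$

The condition $h(0)=0$ is the absorbing boundary condition of Hong and Teaney [16].

We must show that a coupling-dependent function, such as one with a boundary layer, cannot relax more slowly. It suffices to consider $\chi$ with $D[\chi]=\|\chi\|=1$ and $\mathcal E\le Ca^2\Lambda$, so that $Y\le C\Lambda$. Fix a small $\epsilon$ and then a large $M$. In Eq. (4), keep only

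$$m_D^{1-\epsilon}<\omega<m_D^{\epsilon},\qquad(1+1/M)\,\omega<\kappa<M\omega,\qquad P,K>P_0\equiv M^2\omega .$$

In this region $G_L+G_T=\frac32\kappa^{-4}[1+o(1)]$ and $\rho_X\ge(1-M^{-2})w^2$. Also $\delta\chi=\omega\tilde\chi'$ exactly. Using $M_2=\pi^2/3$, we find

$$\mathcal E\ge(1-\epsilon)\frac{2\pi}{3}a^2\int\frac{d\omega}{\omega}\,\min_\beta\int_{P_0}^\infty w^2(\tilde\chi'-\beta)^2dP . \tag{24}$$

For the minimizing $\beta$, put $h=\tilde\chi-\tilde\chi(P_0)-\beta(P-P_0)$ above $P_0$, and $h=0$ below. By Eq. (23), the inner integral is at least $\gamma D[h]^2$.

Now $\omega\Lambda\to0$ uniformly in the retained range. Equation (17) gives

$$\tilde\chi(P_0)^2\le\frac1\omega\int_0^{2P_0}\chi^2dp\le CM^4\omega\Lambda\to0 .$$

The number $\beta$ is the $w^2$-average of $\tilde\chi'$, and one integration by parts shows that it is bounded. Equation (17) then gives $\|h+\beta p-\chi\|\to0$, so $D[h]\to1$. The $\omega$ integral equals $(1-2\epsilon)\Lambda$, and $\epsilon$ is arbitrary. The upper and lower bounds therefore meet:

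$$\boxed{\;\Gamma_1=\Big[\frac{\pi\gamma}{3}+o(1)\Big]N^2\alpha_s^2T\ln\frac1{\alpha_s}\;} \tag{25}$$

It remains to locate $\gamma$. The trial function $h=p^6-\beta p$, with the best $\beta$, gives

$$\gamma\le\frac{36\,(M_{12}-M_7^2/M_2)}{M_{14}-M_9^2/M_4}<0.2067 .$$

For a lower bound, let $H$ be the operator with form $\int w^2h'^2$ and $h(0)=0$. Acting on $wh$, it is a Schrödinger operator with potential

$$\frac{w''}{w}=\frac14-\frac1p+2n_p\Big(b_p-\frac1p\Big)>\frac14-\frac1p .$$

The right side is the hydrogen potential of Ref. [9], whose second level is $3/16$. So $H-\frac3{16}$ cannot be negative definite on any two-dimensional space.

Let $e=p/\|p\|$. The Fourier transform of the even function $w$ is $\pi^2/\cosh^2\pi x$, which gives $\int_0^\infty w'^2dp=(\pi^2-6)/36$. Since $Hp=-2w'/w$,

$$\lambda\equiv\langle e,He\rangle=\frac5{4\pi^2},\qquad\delta^2\equiv\|He\|^2-\lambda^2=\frac{5(\pi^2-6)}{12\pi^4}-\frac{25}{16\pi^4}<5.12\times10^{-4}.$$

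Take a unit vector $h\perp e$ and put $x=\langle h,He\rangle$, so that $x^2\le\delta^2$. Because $\lambda<\frac3{16}$, the determinant of $H-\frac3{16}$ on the span of $h$ and $e$ is non-positive. This means $\langle h,Hh\rangle\ge\frac3{16}-x^2/(\frac3{16}-\lambda)$. Adding a multiple of $e$ to $h$ leaves $D$ unchanged and lowers the form by at most $x^2/\lambda$. Thus

$$\gamma\ge\frac3{16}-\delta^2\Big(\frac1{3/16-\lambda}+\frac1\lambda\Big)>0.175 .$$

For three colors we conclude that

$$\Gamma_1\simeq c\,\alpha_s^2T\ln(1/\alpha_s),\qquad1.64<c=3\pi\gamma<1.95 . \tag{26}$$

The size of the radiation rate, which sets the scale of Eq. (1), has dropped out of this limit. Radiation enters only through the boundary condition.

## 7. Threshold and Higher Modes

The coupling is now fixed. An infinitely hard gluon loses the energy $k$ at the total rate $\nu(k)=b_kr(k)+\nu_{\rm el}(k)$. This is $O(k^{-2})$ at small $k$ and integrable at large $k$. The threshold will turn out to be

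$$\boxed{\;\Gamma_c=\int_0^\infty dk\,\nu(k)\,\big(1-e^{-k/2T}\big)^2\;} \tag{27}$$

Write $\chi=e^{p/2}\psi/p$, so that $\|\chi\|^2=\int b_p^2\psi^2dp$. Consider collisions taking a hard gluon from $p$ to $p-k$, with $k<p/2$. If the $\chi$ of the other participants is omitted, Eqs. (4) and (7) give

$$\int dp\int_0^{p/2}dk\;\nu(p,k)\Big[\psi_p-\frac{p\,e^{-k/2}}{p-k}\,\psi_{p-k}\Big]^2 . \tag{28}$$

The kernel obeys $\nu(p,k)\le b_pb_{p-k}[b_k\,d\Gamma/dk+\nu_{\rm el}(k)]$ and tends to $\nu(k)$ as $p\to\infty$. We shall use the identity

$$\int(\psi_p-e^{-k/2}\psi_{p-k})^2dp=(1-e^{-k/2})^2\int\psi^2dp+e^{-k/2}\int(\psi_p-\psi_{p-k})^2dp . \tag{29}$$

First we show that the spectrum below $\Gamma_c$ is discrete, adapting a method familiar for Schrödinger operators [17]. Take a normalized sequence that tends weakly to zero with bounded $\mathcal E$. By the compactness following Eq. (17), it tends to zero in $L^2(0,R)$ for every $R$.

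Keep only collisions with $p>R$ whose other variables lie in a compact subset of the interior of their range. The $\chi$ of the soft participants then drops out along the sequence, leaving Eq. (28) with a truncated kernel. This kernel converges uniformly as $R\to\infty$. Apply Eq. (29), let $R\to\infty$, and remove the truncation by monotone convergence. The result is $\liminf\mathcal E\ge\Gamma_c$. By Weyl's criterion there is no essential spectrum below $\Gamma_c$.

Next we construct states below $\Gamma_c$. Let $\psi$ be supported in $[R,2R]$, with $\int\psi^2=1$ and $\int\psi'^2\le1$. Then $\mathcal E$ exceeds Eq. (28) by at most $O(1/R)$, for the following reasons.

- The omitted cross term in Eq. (4) is proportional to $-(\int\rho_X\,\delta\chi)^2$, which is non-positive.
- The bounded part of the matrix element contributes $O(1/R)$.
- Elastic transfers $\omega>p/2$ contribute $O(1/R)$, by the Rutherford tail. The limit $\kappa<2P$ removes the pole of $b_{p-\omega}$.
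- Splittings with both daughters above $R$ are exponentially suppressed.

Divide the $k$ integral at $k_0=2\ln R$. Below $k_0$, use Eqs. (18) and (29). Above $k_0$, the terms containing $e^{-k/2}$ contribute $O(1/R)$. We obtain

$$\mathcal E\le\Gamma_c+C\int\psi'^2dp-\int U\psi^2dp+O\Big(\frac{\ln R}{R}\Big),\qquad U(p)=\int_{k_0}^\infty r\,dk-\int_{k_0}^{p/2}\frac{d\Gamma}{dk}\,dk . \tag{30}$$

Let $A_p=a^2\sqrt{2\ln p/(3\pi p)}$. By Eq. (19), at fixed $z=k/p$,

$$\frac{p\,r}{A_p}\to z^{-3/2},\qquad\frac{p}{A_p}\frac{d\Gamma}{dk}\to\frac{y^{5/2}}{(z\bar z)^{3/2}} .$$

For $z\le\frac12$, Eq. (18) bounds the difference of the two left sides by $Cz^{-1/2}$. For $z>\frac12$, the first is at most $Cz^{-3/2}\sqrt{\ln(2+z)}$. Dominated convergence therefore applies. Since $\int_\epsilon^{1/2}(z\bar z)^{-3/2}dz-\int_\epsilon^\infty z^{-3/2}dz\to0$ as $\epsilon\to0$,

$$\frac{U(p)}{A_p}\to\int_0^{1/2}\frac{1-y^{5/2}}{(z\bar z)^{3/2}}\,dz>0 .$$

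The LPM effect thus produces an attractive potential of order $\sqrt{\ln p/p}$, with a longer range than the Coulomb potential.

On the span of the first $m+1$ sine modes of $[R,2R]$, we have $\int\psi'^2\le\pi^2(m+1)^2/R^2$. Choose $R$ as a large constant times $m^{4/3}(\ln m)^{-1/3}$, so that the attraction dominates in Eq. (30). The min-max principle then gives infinitely many eigenvalues $0<\Gamma_1\le\Gamma_2\le\dots$ below $\Gamma_c$, with

$$\Gamma_c-\Gamma_m\ge\frac1C\Big(\frac{\ln m}{m}\Big)^{2/3}\qquad(m\text{ large}). \tag{31}$$

They can accumulate only at $\Gamma_c$, which is therefore exactly the bottom of the essential spectrum. In particular $\Gamma_1$ is an isolated eigenvalue at every coupling. Equation (31) also excludes the hydrogen law $\Gamma_c-\Gamma_m\propto m^{-2}$ of the Fokker-Planck model.

## 8. Quarks and Anisotropy

We now admit any number of massless flavors and any dependence on the direction $\hat{\mathbf p}$. The norm is summed over species and averaged over directions. Of the screened $2\leftrightarrow2$ squared matrix elements we require only that they be rotationally invariant, positive almost everywhere, and reduce to the vacuum ones as $g\to0$.

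Radiation acts on each direction separately. Quarks increase $m_D$ and so decrease $\eta$, which leaves Eq. (15) valid. Section 5 then provides a function $\beta(\hat{\mathbf p})$ with $\|\chi^g-\beta p\|^2\le C\mathcal E_{\rm rad}/a^2$.

For a quark of energy $p$ emitting a gluon of energy $k$, the equations of Ref. [11] give $p^2d\Gamma/dk\propto a^2j\,(p^2+q^2)/k$. Equation (10) holds with $\tau=p^2m_D^2x^2/4$, with $\eta\le3k/\pi$, with $\frac12$ replaced by a bounded mass term, and with

$$\Sigma=\tfrac12[d(\tau)+d(\bar z^2\tau)]-\frac{d(z^2\tau)}{2N^2},\qquad\tfrac38\,d(\tau)\le\Sigma\le d(\tau).$$

Equation (14) with $v=\tau e^{-\tau}$ gives $1/j\le C(1+k^2)$. The weight of this process in $\mathcal E_{\rm rad}$ is therefore at least $a^2J/C$, where $J=p^2e^{-p}(1+k)^{-3}$.

Put $u=\chi^s-\beta p$ for a quark or antiquark species $s$. Then

$$(u_p-u_q)^2\le2(\chi^s_p-\chi^s_q-\chi^g_k)^2+2(\chi_k^g-\beta k)^2 .$$

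Since $\int J\,dq\le Cw_k^2$, it follows that $\int J(u_p-u_q)^2\le C\mathcal E_{\rm rad}/a^2$.

Apply Eq. (21) with $W=p^2e^{-p}$, which dominates the Fermi weight. In this case $B(q)\le Cq^2(1+q)^2/(q^2+2q+2)^2$ is bounded. Let $\chi_0$ be the orthogonal projection of $\chi$ on the family

$$\chi^s=p\,\beta(\hat{\mathbf p})+\mu_s(\hat{\mathbf p}),\qquad\mu_g=0 .$$

We have shown that $\|\chi-\chi_0\|^2\le C\mathcal E_{\rm rad}/a^2$.

Binary collisions must control $\chi_0$. Replace each $|\mathcal M|^2/a^2$ by its minimum with $\prod_{i=1}^4p_ie^{-p_i}$. This defines a bounded form $\mathcal E'\le\mathcal E/a^2$. On the functions $(p\beta+\mu_s)Y_{\ell m}$ it is a finite matrix in $(\beta,\mu_s)$,

$$\mathcal E'_\ell=\int d\Omega\sum_{i,i'=1}^4X_iX_{i'}\,P_\ell(\hat{\mathbf p}_i\cdot\hat{\mathbf p}_{i'}),\qquad X_i=\pm(p_i\beta+\mu_{s_i}).$$

Here $d\Omega$ is the collision measure, and the sign distinguishes incoming from outgoing partons. As $\ell\to\infty$, the terms $i\ne i'$ vanish by dominated convergence, and the limiting matrix is positive definite.

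At finite $\ell$, a null vector is a collision invariant. The process $gg\to gg$ forces $p\beta(\hat{\mathbf p})$ to be linear in the four-momentum [18]. Then $qg\to qg$ forces each $\mu_s$ to be constant, and $gg\to q\bar q$ forces $\mu_{\bar q}=-\mu_q$. The null vectors are thus exactly energy, momentum and the net flavor numbers.

Hence $\|\chi_0\|^2\le C\mathcal E'[\chi_0]$ whenever $\chi$ carries none of these quantities. The constant stays bounded as $g\to0$, because $|P_\ell|\le1$ makes the matrices converge uniformly in $\ell$. Finally, $\mathcal E'[\chi_0]\le2\mathcal E'[\chi]+C\|\chi-\chi_0\|^2$. Combining the estimates gives $\|\chi\|^2\le C\mathcal E[\chi]/a^2$. For every deviation without conserved charges we therefore have

$$\boxed{\;\|\chi(t)\|\le e^{-c_0\alpha_s^2Tt}\,\|\chi(0)\|\;} \tag{32}$$

The constant $c_0$ is positive at every coupling and stays bounded away from zero as $\alpha_s\to0$.

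Leading-order QCD kinetic theory with quarks is thus gapped. The perturbation argument of Ref. [8] needs only a gap and bounded velocities, so the hydrodynamic dispersion relations have a nonzero radius of convergence. The slowly decaying power-law tails invoked in Ref. [7] do not contradict this, because they have infinite norm.

These results do not determine the nonlinear dependence on $\lambda_g$ that Eq. (1) models. The constant in Eq. (22) is not optimal, $c_0$ has not been evaluated, and Eq. (26) applies only when the logarithm is large. Near equilibrium, however, the fitted rate can be replaced by an isolated eigenvalue of the full leading-order operator, bounded by Eq. (22) and given asymptotically by Eq. (26).

## References

1. X.-N. Wang, *Parton equilibration in ultrarelativistic heavy ion collisions*, LBL-35688 (1994).
2. T. S. Biró, E. van Doorn, B. Müller, M. H. Thoma and X.-N. Wang, Phys. Rev. C **48** (1993) 1275.
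3. P. Arnold, G. D. Moore and L. G. Yaffe, JHEP **01** (2003) 030; JHEP **05** (2003) 051.
4. R. Baier, A. H. Mueller, D. Schiff and D. T. Son, Phys. Lett. B **502** (2001) 51; A. Kurkela and G. D. Moore, JHEP **12** (2011) 044.
5. A. Kurkela and E. Lu, Phys. Rev. Lett. **113** (2014) 182301; A. Kurkela and A. Mazeliauskas, arXiv:1811.03068; X. Du and S. Schlichting, Phys. Rev. D **104** (2021) 054011.
6. P. Arnold, Ç. Doğan and G. D. Moore, arXiv:hep-ph/0608012.
7. A. Kurkela and U. A. Wiedemann, Eur. Phys. J. C **79** (2019) 776; L. Gavassino, Phys. Rev. Res. **6** (2024) L042043.
8. L. Gavassino, arXiv:2408.14316.
9. L. Gavassino, Phys. Rev. D **114** (2026) 014018, arXiv:2601.19474.
10. S. Schlichting and I. Soudi, arXiv:2612.15192.
11. P. Arnold and Ç. Doğan, arXiv:0804.3359.
12. P. Aurenche, F. Gelis, G. D. Moore and H. Zaraket, JHEP **12** (2002) 006.
13. P. Arnold, G. D. Moore and L. G. Yaffe, JHEP **12** (2001) 009.
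14. M. Escobedo, *Classical approximation of a linearized three waves kinetic equation*, J. Funct. Anal. **282** (2022).
15. B. Efron and I. M. Johnstone, Ann. Statist. **18** (1990) 38.
16. P. Arnold, G. D. Moore and L. G. Yaffe, JHEP **11** (2000) 001; J. Hong and D. Teaney, arXiv:1003.0699.
17. A. Persson, Math. Scand. **8** (1960) 143.
18. S. R. de Groot, W. A. van Leeuwen and Ch. G. van Weert, *Relativistic Kinetic Theory* (North-Holland, 1980).
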